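\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\title[Beyond G\"ollnitz' Theorem: higher colors and a key identity]{Beyond G\"ollnitz' Theorem: Higher Colors and a Key Identity for Any Number of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Od}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\sqsubseteq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cro}{cr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\begin{abstract}
Alladi, Andrews and Berkovich extended G\"ollnitz' partition theorem from three primary colors to four, by means of a quaternary color and a four-parameter key identity. Konan recast their theorem in terms of three forbidden patterns. He then treated $n$ primary colors, with infinitely many forbidden patterns once $n\geq5$. We extend the original theorem of Alladi, Andrews and Berkovich, and its key identity, to every $n$. The partition theorem has finitely many colors and no forbidden patterns, and the parts of higher color meet the other parts only through a lower bound. The key identity is an explicit sum weighted by the crossings of a chord diagram. Both results rest on a bijection which also extends Konan's four-color theorem to every $n$, with two explicit inequalities in place of the forbidden patterns.
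\end{abstract}
\maketitle

\section{Introduction and Statements of Results}
\subsection{History}
A partition of an integer is a way of writing it as a non-increasing sum of positive integers. The theorems of Schur \cite{Sc26} and G\"ollnitz \cite{Go67} concern partitions into distinct parts congruent to $1,2 \bmod 3$ and to $2,4,5\bmod 6$ respectively. Each shows that these partitions are equinumerous with partitions defined by difference conditions. Alladi and Gordon \cite{AG93}, and Alladi, Andrews and Gordon \cite{AAG95}, derived the two theorems from colored interpretations of the cases $n=2$ and $n=3$ of the product
\[
\Pi_n=(-a_1q;q)_\infty\cdots(-a_nq;q)_\infty,\qquad\text{where}\quad (x;q)_m=\prod_{k=0}^{m-1}(1-xq^k).
\]

We describe the later work in a notation valid for all $n\geq2$. The \emph{primary} colors $a_i$ and the \emph{secondary} colors $a_ia_j$ ($i<j$) are ordered by
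\[
a_1a_2<\dots<a_1a_n<a_1<a_2a_3<\dots<a_2a_n<a_2<\dots<a_{n-1}a_n<a_{n-1}<a_n .
\]
For $n\leq5$ we write $a,b,c,d,e$ for $a_1,\dots,a_5$. A \emph{part} $x=k_p$ has a size $|x|=k\in\mathbb Z$, a color $p$ and a weight $\wt(x)=pq^k$, and we set $k_p+h=(k+h)_p$. The weight of a sequence of parts, or of a pair of sequences, is the product of the weights of all the parts. The generating function of a set is the sum of the weights of its elements.

The total order $\succ$ compares parts by size, and then by color. We write $x\triangleright y$ if $x\succeq y+1$, with equality excluded when the parts are secondary. We write $x\gg y$ if $x\triangleright y$ or if $(x,y)$ is one of the pairs
\begin{equation}\label{special}
(k_{a_la_m},\,k_{a_ia_j}),\qquad ((k+1)_{a_ia_m},\,k_{a_ja_l}),\qquad i<j<l<m .
\end{equation}
Following \cite{KI,KII}, we consider three sets of finite sequences.
\begin{itemize}
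\item $\Od$ consists of the sequences $\la_1\succ\la_2\succ\cdots$ of primary parts of positive size. Its generating function is $\Pi_n$.
\item $\E$ consists of the sequences $\nu_1\gg\nu_2\gg\cdots$ whose primary parts have size at least $1$ and whose secondary parts have size at least $2$.
\item $\E_2$ consists of the elements of $\E$ with $\nu_1\triangleright\nu_2\triangleright\cdots$.
\end{itemize}
The number of terms of $\nu$ is $\ell(\nu)$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false.

The results of \cite{AG93,AAG95} say that $\E_2$ has generating function $\Pi_n$ when $n\leq3$. For $n=4$ the set $\E_2$ is too small, and Alladi, Andrews and Berkovich found what is missing.

\begin{theo}[Alladi--Andrews--Berkovich \cite{AAB03}]\label{aab}
For $n=4$, the product $\Pi_4$ is the generating function of the pairs $(\nu,\kappa)$ where $\nu\in\E_2$, and $\kappa$ is a partition into parts of color $abcd$ that differ by at least $4$ and have size at least $4+2\ell(\nu)-\chi(1_a\text{ is a part of }\nu)$.
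\end{theo}

They deduced this from a four-parameter $q$-series identity, their \emph{key identity}, which is \eqref{aabkey} below. Konan gave a bijective proof, by way of a statement with no quaternary color.

\begin{theo}[Konan \cite{KI}]\label{konan}
For $n=4$, let $\E_1$ be the set of elements of $\E$ in which no three consecutive parts form one of the patterns
\begin{equation}\label{forb}
((k+2)_{cd},(k+2)_{ab},k_c),\quad((k+2)_{cd},(k+2)_{ab},k_d),\quad((k+2)_{ad},(k+1)_{bc},k_a),
\end{equation}
other than $(3_{ad},2_{bc},1_a)$. Then $\E_1$ has generating function $\Pi_4$.
\end{theo}

The work closest to ours is the sequel \cite{KII}, where Konan finds for every $n$ a subset of $\E$ with generating function $\Pi_n$. Membership is tested through an auxiliary construction, the \emph{bridge}, and he proves that the subset has infinitely many forbidden patterns when $n\geq5$. There are also interpretations of $\Pi_n$ that extend Schur's theorem without passing through that of G\"ollnitz, such as the one with $2^n-1$ colors in \cite{CL06}. To our knowledge, neither Theorem \ref{aab} in its original form nor its key identity has been extended to any $n\geq5$.

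\subsection{Statement of Results}
For a sequence $\nu$, let $\theta(\nu)$ be its last part if that part is primary of size $1$. In all other cases, including $\nu=\emptyset$, let $\theta(\nu)=1_{a_n}$.

Let $\D$ be the set of pairs $(\sigma,\pi)\in\E\times\E$ such that all parts of $\sigma$ are secondary, all parts of $\pi$ are primary, and the last part $\sigma_s$ of $\sigma$, if there is one, satisfies
\begin{equation}\label{Dbound}
\sigma_s\succ\theta(\pi)+\ell(\pi).
\end{equation}
Let $\F$ be the set of $\nu\in\E$ in which every primary part $\nu_j$ satisfies
\begin{itemize}
\item[(F1)] $|\nu_j|>\ell(\nu)-j$;
\item[(F2)] $\nu_i\succeq\nu_j+(j-i)$ for all $i<j$, where secondary parts $\nu_i$ are exempt if $\nu_{j-1}$ is a secondary part of size $2$.
\end{itemize}

\begin{theo}\label{thA}
For every $n\geq2$ there are explicit weight-preserving bijections between $\Od$, $\D$ and $\F$. Hence $\D$ and $\F$ have generating function $\Pi_n$. For $n=4$ we have $\F=\E_1$.
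\end{theo}

Thus $\F$ extends Theorem \ref{konan} without the bridge, and $\D$ uses the same $\binom{n+1}2$ colors with no forbidden pattern at all.

We next define the parts that take over the role of the quaternary parts. As in \cite{KI}, a secondary part $x$ is the sum of its upper half $\alpha(x)$ and its lower half $\beta(x)$. In this order, the halves are
\[
(2k)_{a_ia_j}=k_{a_j}+k_{a_i},\qquad (2k+1)_{a_ia_j}=(k+1)_{a_i}+k_{a_j}\qquad(i<j).
\]
A \emph{nest} is a pair $N=(X,Y)$ of non-empty finite sets of secondary parts such that
\[
\alpha(x)\succ\alpha(y)\succ\beta(y)\succ\beta(x)\qquad\text{for all }x\in X,\ y\in Y.
\]
The elements of $X\cup Y$ are the \emph{members} of $N$, and $d(N)$ is their number. We treat $N$ as a single part, with
\[
|N|=\binom{d(N)}2+\sum_{x\in X\cup Y}|x|,\qquad \wt(N)=q^{\binom{d(N)}2}\prod_{x\in X\cup Y}\wt(x).
\]
The \emph{base} $b(N)$ is the secondary part with lower half $\max_{x\in X}\beta(x)$ and upper half $\max_{y\in Y}\alpha(y)$. Adding $1$ to every member gives the nest $N+1=(Y+1,X+1)$. Up to such shifts there are finitely many nests, and their classes are the \emph{higher colors}.

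Let $\Q$ be the set of pairs $(\nu,\kappa)$ where $\nu\in\E_2$, and $\kappa=(N_1,\dots,N_m)$ is a possibly empty sequence of nests such that
\begin{itemize}
\item[(Q1)] for $i<m$, some member $x$ of $N_i$ satisfies $x\gg b(N_{i+1})+d(N_{i+1})-1$;
\item[(Q2)] if $m\geq1$, some member $x$ of $N_m$ satisfies $x\succ\theta(\nu)+\ell(\nu)$.
\end{itemize}
Condition (Q1) is a minimal difference condition: for fixed nests $N,N'$, it allows $N+k$ to precede $N'+k'$ exactly when $k-k'$ is at least some integer depending on $N$ and $N'$. The following is our main theorem.

\begin{theo}\label{thB}
For every $n\geq2$,
\[
\sum_{(\nu,\kappa)\in\Q}\wt(\nu)\wt(\kappa)=(-a_1q;q)_\infty\cdots(-a_nq;q)_\infty .
\]
For $n=4$ this is Theorem \ref{aab}.
\end{theo}

For $n\leq3$ there are no nests, and we recover the theorems of \cite{AG93,AAG95}. For $n=5$, the members of a nest are a part from the left column below and a non-empty subset of the three parts beside it.
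\[
\begin{array}{|c|ccc|}
\hline
k_{ab}&(k-1)_{cd}&(k-1)_{ce}&(k-1)_{de}\\
k_{bc}&k_{ad}&k_{ae}&(k-1)_{de}\\
k_{cd}&k_{ae}&k_{be}&(k+1)_{ab}\\
k_{de}&(k+1)_{ab}&(k+1)_{ac}&(k+1)_{bc}\\
k_{ae}&k_{bc}&k_{bd}&k_{cd}\\
\hline
\end{array}
\]
Such a nest is determined by its size and its color product. The fifteen products that occur are $abcd$, $a^2bcde$, $abc^2d^2e^2$ and their images under cyclic permutations of $a,b,c,d,e$.

For example, the coefficient of $a^2bcde\,q^9$ in $\Pi_5$ is $16$. The corresponding elements of $\Q$ are:
\begin{itemize}
\item six partitions in $\E_2$ with three secondary parts, of sizes $4,3,2$;
\item eight pairs made of one secondary and one quaternary part, of sizes $2,7$ or $3,6$;
\item the pair $((2_a,1_a),(6_{bcde}))$;
\item the single nest $(\{2_{ad},2_{ae}\},\{2_{bc}\})$, of size $9$.
\end{itemize}

Our third result is the key identity. Put $T_k=k(k+1)/2$ and $(q)_k=(q;q)_k$. For non-negative integers $m_i$ and $m_{ij}=m_{ji}$ ($i\neq j$), set
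\[
\tau=\sum_i m_i+\sum_{i<j}m_{ij},\qquad \cro(m)=\sum_{i<j<k<l}m_{ik}m_{jl},
\]
\[
\Theta(m)=\sum_{r=1}^n q^{\sum_{i<r}m_i-\sum_{r<i<j}m_{ij}}\bigl(1-\chi(r<n)q^{m_r}\bigr).
\]

\begin{theo}\label{thC}
For every $n\geq2$ and all non-negative integers $k_1,\dots,k_n$,
\begin{equation}\label{key}
\sum_m\frac{q^{T_\tau+\sum_{i<j}T_{m_{ij}}-\cro(m)}}{\prod_i(q)_{m_i}\prod_{i<j}(q)_{m_{ij}}}\,\Theta(m)=\prod_{i=1}^n\frac{q^{T_{k_i}}}{(q)_{k_i}},
\end{equation}
where the sum is subject to $m_i+\sum_{j\neq i}m_{ij}=k_i$ for all $i$. The sum of the terms with prescribed $m_1,\dots,m_n$ counts by size the elements of $\F$ with color product $\prod_i a_i^{k_i}$ that have $m_i$ parts of color $a_i$ for each $i$.
\end{theo}

For $n=3$ this is the key identity of \cite{AAG95}. For $n=4$, one use of the $q$-binomial theorem turns it into that of \cite{AAB03}.

Finally, let $M=3\cdot2^{n-2}$. The substitutions $q\mapsto q^M$ and $a_i\mapsto q^{-2^{n-i}}$ send distinct parts to distinct integers and turn $\succ$ into the usual order. Call a positive integer \emph{primary} if it is congruent to $-2^e \bmod M$ with $0\leq e<n$. Call it \emph{secondary} if it is at least $M$ and congruent to $-2^e-2^f \bmod M$ with $0\leq f<e<n$. Theorem \ref{thA} then gives a hierarchy whose cases $n=2,3$ are the theorems of Schur and G\"ollnitz.

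\begin{cor}
Every positive integer has as many partitions into distinct primary integers as partitions $\la_1>\dots>\la_\tau$ into primary and secondary integers such that:
\begin{itemize}
\item $\la_i-\la_{i+1}\geq M$, with equality only for primary parts, unless $(\la_i,\la_{i+1})$ is congruent modulo $M$ to $(-2^g-2^h,-2^e-2^f)$ or $(-2^e-2^h,-2^f-2^g)$ with $n>e>f>g>h\geq0$;
\item each primary $\la_j$ satisfies $\la_j>M(\tau-j)$, and $\la_i-\la_j\geq M(j-i)$ for $i<j$, where secondary $\la_i$ are exempt if $\la_{j-1}$ is secondary and less than $2M$.
\end{itemize}
\end{cor}

Two questions are not settled here. Our proof of Theorem \ref{thB} uses cancellation and is not a direct bijection. Also, (F1) and (F2) involve parts arbitrarily far apart, and we do not know whether, for $n\geq5$, some subset of $\E$ defined by finitely many patterns has generating function $\Pi_n$.

Section \ref{s2} collects notation and four lemmas. Section \ref{s3} describes the maps between $\Od$ and $\D$, and Section \ref{s4} proves Theorem \ref{thA}. Sections \ref{s5} and \ref{s6}, which are independent of each other, prove Theorems \ref{thB} and \ref{thC}.

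\section{Preliminaries}\label{s2}
\subsection{The setup}
The \emph{position} of the primary part $k_{a_i}$ is the integer $n(k-1)+i$. Positions identify the primary parts, ordered by $\succ$, with $\mathbb Z$. Positive sizes correspond to positive positions, and adding $1$ to a part adds $n$ to its position.

Let $\Sc$ be the set of secondary parts of all sizes in $\mathbb Z$. We write $[u,v]$ for the part whose lower and upper halves have positions $u$ and $v$. Then
\[
\Sc=\{[u,v]:0<v-u<n\},\qquad [u,v]+1=[v,u+n].
\]
We partially order $\Sc$ by
\[
[u,v]\sq[u',v']\iff u\leq u'\text{ and }v\leq v'.
\]
The relations $\succ$, $\triangleright$, $\gg$ and $\sq$ are unchanged when the same integer is added to both parts.

If $N=(X,Y)$ is a nest with base $[u_0,v_0]$, then
\begin{equation}\label{quad}
u\leq u_0,\ v>v_0\quad\text{for }[u,v]\in X,\qquad\qquad u>u_0,\ v\leq v_0\quad\text{for }[u,v]\in Y.
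\end{equation}
Some element of $X$ has $u=u_0$ and some element of $Y$ has $v=v_0$. Hence $0<v_0-u_0<n$, so the base is indeed in $\Sc$. It also follows that
\begin{equation}\label{basefacts}
b(N)\sq x\ \text{ for some member }x,\qquad x\sq b(N)\ \text{ for no member }x.
\end{equation}
The formula for $[u,v]+1$ shows that $N\pm1=(Y\pm1,X\pm1)$ is a nest with base $b(N)\pm1$. All halves of members of $N$ lie within distance $n$ of $v_0$, and the shift by $2$ translates all positions by $n$. So there are finitely many higher colors.

The \emph{reduction} of a sequence $\nu=(\nu_1,\dots,\nu_\tau)$ is the sequence with terms $\bar\nu_i=\nu_i-(\tau-i)$. Thus $\wt(\nu)=q^{\binom\tau2}\wt(\bar\nu)$. A word $w=(w_1,\dots,w_s)$ over $\Sc$ is \emph{admissible} if $w_i\not\sq w_{i+1}$ for all $i<s$. Let $\R$ be the set of pairs $(w,\rho)$ such that
\begin{itemize}
\item $\rho$ is a weakly decreasing sequence of primary parts of positive size;
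\item $w$ is an admissible word that is empty or has last letter $\succ\theta(\rho)$.
\end{itemize}
By exception, we give such a pair the weight $q^{\binom{\ell(w)+\ell(\rho)}2}\wt(w)\wt(\rho)$.

Lastly, put $t=q^{-1}$ and $(t)_k=(t;t)_k$. Let $V$ be a finite set of points on a circle, with a weight $y_c$ on each chord $c$ joining two of them. We set
\begin{equation}\label{chordsum}
\Sigma(V;y)=\sum_{(m_c)\geq0}t^{\cro(m)}\prod_c\frac{y_c^{m_c}}{(t)_{m_c}},
\end{equation}
where $\cro(m)$ is the sum of $m_cm_{c'}$ over the unordered pairs of chords that cross inside the circle. Sums of this kind occur in the work of Ismail, Stanton and Viennot on the Askey--Wilson integral \cite{ISV87}.

\subsection{Technical lemmas}
The first lemma is a variant of Konan's lemma on ordering secondary parts \cite{KI,KII}. The second is a form of the inversion theorem of Carlitz, Scoville and Vaughan \cite{CSV76}. The third uses the idea of Rota's crosscut theorem \cite{Ro64}. We give full proofs of all four.

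\begin{lem}[\textbf{Comparing secondary parts}]\label{l1}
Let $x,y\in\Sc$ and $1\leq r\leq n$.
\begin{enumerate}
\item $x\gg y$ if and only if $x\not\sq y+1$.
\item If $x\succ y$, then $x\not\sq y$.
\item $[u,v]\succ1_{a_r}$ if and only if $u>0$ or $v>r$.
\end{enumerate}
\end{lem}

\begin{lem}[\textbf{Inversion}]\label{l2}
Let $A$ be a finite alphabet with a binary relation $\to$, whose letters are weighted by non-constant monomials. Let $B\subset A$ be \emph{closed}, meaning that $x\to y$ and $y\in B$ imply $x\in B$. Let $C_B$ be the generating function of the words $x_1\to\dots\to x_k$ over $B$, for $k\geq0$, counted with sign $(-1)^k$. Let $W_B$ be that of the words over $A$ with $x_i\not\to x_{i+1}$ for all $i$ that are empty or end outside $B$. Then $W_B=C_B/C_A$.
\end{lem}

\begin{lem}[\textbf{Removing a nest}]\label{l3}
For a finite set $U\subset\Sc$, let $\epsilon(U)=\sum_C(-1)^{\#C}$, where $C$ runs over the subsets of $U$ totally ordered by $\sq$, including $\emptyset$. If $U\neq\emptyset$, then
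\[
\epsilon(U)=-\sum_{N=(X,Y)}\epsilon\bigl(U\setminus(X\cup Y)\bigr),
\]
summed over the nests with members in $U$ such that every other element of $U$ is $\sq b(N)$.
\end{lem}

\begin{lem}[\textbf{Contracting an arc}]\label{l4}
Let $I$ be a set of consecutive points of $V$, and suppose that $y_{ie}=z_iz'_e$ for $i\in I$ and $e\notin I$. Form $V'$ by replacing $I$ with one point $*$, give the chord $*e$ the weight $\xi z'_e$, and keep the weights outside $I$. Then $\Sigma(V;y)$ is obtained from the sum \eqref{chordsum} for $V'$ by a linear substitution $\xi^k\mapsto\phi_k$, where $\phi_k$ depends only on $k$, the $z_i$ and the weights of the chords within $I$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l1}]
For (1), we may shift so that $y=1_{a_ia_j}$ and $y+1=[i,j]$. Let $x=k_{a_la_m}$ with $l<m$.
\begin{itemize}
\item If $k\leq0$, both positions of $x$ are at most $0$, and both statements are false.
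\item If $k=1$, then $x=[m-n,l]$, and both statements mean $l>j$.
\item If $k=2$, then $x=[l,m]$. Here $x\gg y$ means that $a_la_m>a_ia_j$ or $l<i<j<m$. This is equivalent to ``$l>i$ or $m>j$'', that is, to $x\not\sq[i,j]$.
\item If $k\geq3$, the upper position of $x$ exceeds $n$, and both statements are true.
\end{itemize}
For (2), $x\succ y$ gives $x\gg y-1$, and we apply (1). For (3), parts of size at most $0$ have $u,v\leq0$, and parts of size at least $2$ have $u>0$. The part $1_{a_la_m}=[m-n,l]$ exceeds $1_{a_r}$ exactly when $l>r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
The product $C_AW_B$ counts factorized words $z=cw$ with sign $(-1)^{\ell(c)}$. Ignore at first the condition on the last letter. A word $z$ of length $h\geq1$ has a factorization if and only if, for some $k\in\{1,\dots,h\}$, the relation $z_i\to z_{i+1}$ holds exactly for $i<k$. It then has two, with $\ell(c)=k-1$ and $\ell(c)=k$.

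If $z_h\notin B$, both are counted and they cancel. If $z_h\in B$, only a factorization with $w$ empty is counted. It exists when $z_1\to\dots\to z_h$, and then all letters lie in $B$. Hence $C_AW_B=C_B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
List the maximal elements of $U$ as $x_i=[u_i,v_i]$, with $u_1<\dots<u_k$ and $v_1>\dots>v_k$. Put $b_i=[u_i,v_{i+1}]$ for $i<k$, and write $U_x=\{y\in U:y\sq x\}$. Then $U_{b_i}=U_{x_i}\cap U_{x_{i+1}}$. For a totally ordered $C\subset U$, the indices $i$ with $C\subset U_{x_i}$ form a non-empty interval, so
\[
1=\sum_{i\leq k}\chi(C\subset U_{x_i})-\sum_{i<k}\chi(C\subset U_{b_i}).
\]
We multiply by $(-1)^{\#C}$ and sum over $C$. Adding or removing $x_i$ shows that $\epsilon(U_{x_i})=0$. Therefore $\epsilon(U)=-\sum_{i<k}\epsilon(U_{b_i})$, and it remains to match the indices $i<k$ with the nests in the statement.

Fix $i<k$. Every $[u,v]\in U$ lies below some $x_h$, and so has $u\leq u_i$ or $v\leq v_{i+1}$. Hence $U\setminus U_{b_i}$ is the disjoint union of
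\[
X=\{[u,v]\in U:u\leq u_i,\ v>v_{i+1}\}\quad\text{and}\quad Y=\{[u,v]\in U:u>u_i,\ v\leq v_{i+1}\}.
\]
As $x_i\in X$ and $x_{i+1}\in Y$, the pair $(X,Y)$ is a nest of the required kind, with base $b_i$.

Conversely, let $(X,Y)$ be a nest as in the statement, with base $[u_0,v_0]$. By \eqref{quad}, $X$ consists of the elements of $U$ with $v>v_0$, and $Y$ of those with $u>u_0$. So the base determines the nest. Among the elements of $X$ with $u=u_0$, the one with largest $v$ is maximal in $U$; call it $x_i$. Among the elements of $Y$ with $v=v_0$, the one with largest $u$ is a maximal element $x_h$, and $h>i$. If $h>i+1$, then $x_{i+1}$ would lie in both $X$ and $Y$, which is impossible. So the base is $b_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Number the points around the circle, beginning with those of $I$. Fix the multiplicities of the chords within $I$ and of those outside $I$. Fix also the sums $k_i=\sum_{e\notin I}m_{ie}$ for $i\in I$ and $l_e=\sum_{i\in I}m_{ie}$ for $e\notin I$, and let $k=\sum k_i=\sum l_e$. The sum over the matrices $(m_{ie})$ with these margins is
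\begin{equation}\label{matrix}
\sum_{(m_{ie})}\frac{t^{\sum_{i<i',\,e<e'}m_{ie}m_{i'e'}}}{\prod_{i,e}(t)_{m_{ie}}}=\frac{(t)_k}{\prod_i(t)_{k_i}\prod_e(t)_{l_e}}.
\end{equation}
Indeed, by MacMahon's inversion formula \cite[Chapter 3]{An76}, $(t)_k/\prod_e(t)_{l_e}$ counts the words with $l_e$ letters $e$ by their number of strictly increasing pairs. Cut such a word into consecutive blocks of lengths $k_i$, and let $m_{ie}$ be the number of letters $e$ in block $i$. Pairs from different blocks give the exponent in \eqref{matrix}, and block $i$ gives the factor $(t)_{k_i}/\prod_e(t)_{m_{ie}}$. This proves \eqref{matrix}.

The exponent in \eqref{matrix} counts the crossings among the chords that leave $I$. These chords cross the chords outside $I$ as often as chords $*e$ of multiplicities $l_e$ would. They cross the chords within $I$ exactly $\sum_{i<h<i'}m_{ii'}k_h$ times. So the lemma holds with
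\[
\phi_k=\sum_{\sum k_i=k}\ \sum_{m\text{ within }I}t^{\cro(m)+\sum_{i<h<i'}m_{ii'}k_h}\,(t)_k\prod_{i\in I}\frac{z_i^{k_i}}{(t)_{k_i}}\prod_{i<i'}\frac{y_{ii'}^{m_{ii'}}}{(t)_{m_{ii'}}}.
\]
If $I$ is empty, the point $*$ may be placed anywhere and $\phi_k=\chi(k=0)$.
\end{proof}

\section{A variant of Bressoud's algorithm}\label{s3}
The merging, crossing and splitting moves below are those of Bressoud \cite{Br80}, in the colored form given by Konan \cite{KI,KII}. We change the stopping rule. In Konan's algorithm, a new secondary part moves left until it is well placed. Here it crosses \emph{every} primary part on its left and leaves the sequence.

\subsection{From $\Od$ to $\D$}
The map $\Phi$ starts from a strictly decreasing sequence $\la$ of primary parts and an empty sequence $\sigma$.
\begin{itemize}
\item[]\textbf{Step 1.} Find the least $i$ with $\la_i\not\gg\la_{i+1}$. If there is none, return $(\sigma,\la)$.
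\item[]\textbf{Step 2.} Let $x$ be the secondary part with halves $\la_i,\la_{i+1}$. Append $x+(i-1)$ to $\sigma$, delete $\la_i$ and $\la_{i+1}$, and subtract $1$ from each of $\la_1,\dots,\la_{i-1}$. Go back to Step 1.
\end{itemize}
Each step preserves the weight. Here is an example with $n=5$.
\[
\begin{array}{l|l}
\sigma&\la\\\hline
\emptyset&8_c,4_a,\underline{2_a,1_e},1_d,1_c,1_b,1_a\\
5_{ae}&7_c,3_a,\underline{1_d,1_c},1_b,1_a\\
5_{ae},4_{cd}&6_c,\underline{2_a,1_b},1_a\\
5_{ae},4_{cd},4_{ab}&5_c,1_a
\end{array}
\]

\subsection{From $\D$ to $\Od$}
Given $(\sigma,\pi)$, the map $\Psi$ starts from the sequence $\pi$ and inserts the parts of $\sigma$, from the last to the first. A part $x$ is put at the front of the current sequence and treated as follows.
\begin{itemize}
\item[]\textbf{Step 1.} While $x$ is followed by a part $y\succeq\beta(x)$, replace $(x,y)$ with $(y+1,x-1)$, and continue with $x-1$ in the role of $x$.
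\item[]\textbf{Step 2.} Replace $x$ with $\alpha(x),\beta(x)$.
\end{itemize}
The table above, read upwards, is an example.

\section{Well-definedness of the maps and proof of Theorem \ref{thA}}\label{s4}
\subsection{Well-definedness of $\Phi$ and $\Psi$}
\begin{prop}\label{p1}
The map $\Phi$ is a bijection from $\Od$ to $\D$, with inverse $\Psi$.
\end{prop}
\begin{proof}
In this proof primary parts are written as positions, and at first we allow all integers. Call a sequence \emph{sparse} if each term exceeds the next by at least $n$. This means that it is ordered by $\gg$.

Let $\la$ be strictly decreasing and not sparse, and let $i$ be least with $\la_i-\la_{i+1}<n$. One round of $\Phi$ produces
\[
e(\la)=[\la_{i+1},\la_i]+(i-1),\qquad \la'=(\la_1-n,\dots,\la_{i-1}-n,\la_{i+2},\dots).
\]
The sequence $\la'$ is strictly decreasing, because $\la_{i-1}-n\geq\la_i$ when $i>1$.

For $x\in\Sc$, define integers $h_0>h_1>\cdots$ by $x-g=[h_{g+1},h_g]$. Consecutive ones differ by less than $n$. Let $\mu$ be strictly decreasing, and let $i\geq1$ be least with $h_i>\mu_i$, where $\mu_{\ell(\mu)+1}=-\infty$. We call $i$ the \emph{insertion index}. One round of $\Psi$ produces the strictly decreasing sequence
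\[
x*\mu=(\mu_1+n,\dots,\mu_{i-1}+n,h_{i-1},h_i,\mu_i,\dots).
\]
Since $h$ decreases more slowly than a sparse sequence,
\begin{equation}\label{mono}
\text{if $(\mu_1,\dots,\mu_j)$ is sparse, then}\quad i\leq j\iff h_j>\mu_j.
\end{equation}

\emph{One round.} Call $(x,\mu)$ \emph{good} if $(\mu_1,\dots,\mu_{i-1})$ is sparse. In that case the first $i$ terms of $x*\mu$ are sparse, because $\mu_{i-1}\geq h_{i-1}$ when $i>1$, and the next gap is less than $n$. Hence $e(x*\mu)=x$ and $(x*\mu)'=\mu$.

Conversely, suppose that $(x,\mu)=(e(\la),\la')$ arises from the index $i$. Then $h_{i-1}=\la_i$ and $h_i=\la_{i+1}>\mu_i$. For $1\leq g<i$ we have
\[
\mu_g=\la_g-n\geq h_{i-1}+n(i-1-g)\geq h_g .
\]
So $i$ is the insertion index, $(x,\mu)$ is good, and $x*\mu=\la$. Thus one round of $\Phi$ is a bijection from the strictly decreasing sequences that are not sparse onto the good pairs.

\emph{Description of the good pairs.} If $\mu$ is sparse, every pair $(x,\mu)$ is good. Otherwise let $j$ be least with $\mu_j-\mu_{j+1}<n$. By Lemma \ref{l1}(1) and \eqref{mono},
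\[
x\gg e(\mu)\iff x-j\not\sq[\mu_{j+1},\mu_j]\iff h_{j+1}>\mu_{j+1}\text{ or }h_j>\mu_j\iff i\leq j+1.
\]
The last condition says that $(x,\mu)$ is good. By induction on the length, $\Phi$ is therefore a bijection, with inverse $\Psi$, from all strictly decreasing sequences of integers onto the pairs $(\sigma,\pi)$ with $\sigma_1\gg\dots\gg\sigma_s$ in $\Sc$ and $\pi$ sparse.

\emph{Positivity.} We must decide when the last term of $\la=\Psi(\sigma,\pi)$ is positive. The case $s=0$ is clear, so let $s\geq1$. If $(x,\mu)$ is good and $\mu$ is not sparse, then $i\leq j+1\leq\ell(\mu)$, so $x*\mu$ and $\mu$ have the same last term. Hence $\la$ and $\sigma_s*\pi$ have the same last term.

Put $p=\ell(\pi)$ and $\sigma_s-p=[u,v]$, and set $\pi_p=+\infty$ if $p=0$. By \eqref{mono}, this last term is $\pi_p$ if $v>\pi_p$, and is $u$ otherwise. In the second case $u<v\leq\pi_p$. It follows that $\la\in\Od$ if and only if
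\[
\pi_p>0\qquad\text{and}\qquad(u>0\ \text{ or }\ v>\pi_p).
\]
Assume $\pi_p>0$ and let $r=\min(\pi_p,n)$, so that $\theta(\pi)=1_{a_r}$. If $u\leq0$ then $v<n$, so we may replace $v>\pi_p$ with $v>r$. By Lemma \ref{l1}(3), the second condition is then \eqref{Dbound}. Finally, \eqref{Dbound} forces $|\sigma_s|\geq2$, and sizes weakly decrease along $\gg$, so that $\sigma\in\E$.
\end{proof}

For $(\sigma,\pi)\in\D$, reduce the concatenation of $\sigma$ and $\pi$, and let $w$ and $\rho$ be the secondary and primary portions of the result. By Lemma \ref{l1}(1), this is a weight-preserving bijection from $\D$ to $\R$. In particular,
\begin{equation}\label{Rgf}
\R\text{ has generating function }\Pi_n.
\end{equation}

\subsection{From $\R$ to $\F$}
We now shuffle $w$ with $\rho$ and undo the reduction. The word $w$ need not be monotone, so there is a choice of where to put the primary parts. Alamoudi and Alladi \cite{AA26} make a choice of the same kind in their extension of Capparelli's theorem, and obtain inequalities of the same shape as (F1) and (F2).

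\begin{prop}\label{p2}
For $\nu\in\F$, let $w$ and $\rho$ be the subsequences of secondary and of primary parts of $\bar\nu$. Then $\nu\mapsto(w,\rho)$ is a weight-preserving bijection from $\F$ to $\R$.
\end{prop}
\begin{proof}
Write $s=\ell(w)$ and $p=\ell(\rho)$. The relation $\nu_i\gg\nu_{i+1}$ means $\bar\nu_i\not\sq\bar\nu_{i+1}$ if both parts are secondary, and $\bar\nu_i\succeq\bar\nu_{i+1}$ otherwise. Conditions (F1) and (F2) read $|\bar\nu_j|\geq1$ and $\bar\nu_i\succeq\bar\nu_j$. The exemption can only concern the last part of $\nu$. It applies exactly when $\bar\nu$ ends with $w_s,\rho_p$ and $|w_s|=1$.

Let $\nu\in\F$. Then $\rho$ is weakly decreasing and positive. Two consecutive letters of $w$ are either adjacent in $\bar\nu$, or separated by primary parts and hence decreasing. So $w$ is admissible, by Lemma \ref{l1}(2). The letter $w_s$ either ends $\bar\nu$ and has size at least $2$, or satisfies $w_s\succ\rho_p\succeq\theta(\rho)$. Thus $(w,\rho)\in\R$.

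Now take $(w,\rho)\in\R$. Call a shuffle of $w$ and $\rho$ \emph{standard} if each primary part is $\preceq$ all earlier terms and $\succeq$ the next term. There is exactly one standard shuffle $z$: each $\rho_k$ goes in the gap before the first letter of $w$ smaller than $\rho_k$, or after $w$ if there is no such letter. Put $z^*=z$, unless $z$ ends with a secondary part of size $1$. In that case $w_s\succ\theta(\rho)$ forces $p\geq1$ and $w_s\succ\rho_p$, and we form $z^*$ by moving $\rho_p$ to the end.

Let $\nu$ be the sequence with reduction $z^*$. By the first paragraph, it is ordered by $\gg$ and satisfies (F1) and (F2). Its last part is primary of positive size or secondary of size at least $2$, so all its earlier parts have size at least $2$. Thus $\nu\in\F$, and $\nu$ maps to $(w,\rho)$.

Finally, let $\nu\in\F$ be any preimage of $(w,\rho)$. If $\bar\nu$ is standard, then $\bar\nu=z=z^*$. If not, the exemption is in use. Then $\bar\nu$ ends with $w_s,\rho_p$, we have $|w_s|=1$, and some letter of $w$ is smaller than $\rho_p$. Hence $z$ ends with $w_s$. Deleting $\rho_p$ from either $\bar\nu$ or $z$ leaves the standard shuffle of $w$ and $(\rho_1,\dots,\rho_{p-1})$. So again $\bar\nu=z^*$.
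\end{proof}

In the example of Section \ref{s3}, $w=(1_{ae},1_{cd},2_{ab})$ and $\rho=(4_c,1_a)$. The corresponding element of $\F$ is $(8_c,4_a,3_{ae},2_{cd},2_{ab})$.

\subsection{Four primary colors}
The next proposition completes the proof of Theorem \ref{thA}.
\begin{prop}
For $n=4$ we have $\F=\E_1$.
\end{prop}
\begin{proof}
The first and third parts of a pattern in \eqref{forb} violate the inequality in (F2), and the exemption covers only $(3_{ad},2_{bc},1_a)$. So $\F\subset\E_1$.

Let $\nu\in\E_1$. Divide the totally ordered set of parts into intervals, called blocks: the sets $\{k_{ad},k_a,k_{bc}\}$, the sets $\{k_{cd},k_c,k_d,(k+1)_{ab}\}$, and singletons. By \eqref{special}, every ascent of $\bar\nu$ goes from the bottom of a block to its top. So the blocks weakly decrease along $\bar\nu$. The last term is $\succeq1_a$, hence all terms are $\succeq1_{ad}$. This gives (F1).

Suppose that $\bar\nu_i\prec\bar\nu_j$ with $i<j$ and $\nu_j$ primary, and take $j$ least. Then $\bar\nu_i,\dots,\bar\nu_j$ lie in one block. Since $\bar\nu_{j-1}\succeq\bar\nu_j$, we have $i\leq j-2$, and $\bar\nu_{j-1}$ is secondary by the minimality of $j$. So $\bar\nu_{j-1}$ is the top of the block. Within the block, only the bottom can immediately precede the top. Therefore $(\nu_{j-2},\nu_{j-1},\nu_j)$ is one of the patterns \eqref{forb}, and must be $(3_{ad},2_{bc},1_a)$. Then $j=\ell(\nu)$ and $\bar\nu_i=1_{ad}$, so the exemption applies. This gives (F2).
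\end{proof}

\section{Proof of Theorem \ref{thB}}\label{s5}
\subsection{From admissible words to nests}
For nests $N,N'$, write $N\to N'$ if every member of $N$ is $\sq b(N')$. By \eqref{basefacts}, this relation is transitive, and related nests have no common member.

\begin{prop}\label{p4}
Fix a primary part $\theta$ and a finite multiset $L$ of secondary parts. The following are equinumerous:
\begin{enumerate}
\item the admissible words with multiset of letters $L$ that are empty or have last letter $\succ\theta$;
\item the pairs $(Z,(K_1,\dots,K_m))$ where $Z$ is a set of secondary parts $\succ\theta$, the $K_i$ are nests with $K_i\not\to K_{i+1}$, the nest $K_m$ has a member $\succ\theta$ if $m\geq1$, and $L$ is the multiset union of $Z$ and the sets of members of the $K_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A\subset\Sc$ be a finite set containing the elements of $L$, and regard its elements as commuting indeterminates. For $B\subset A$, let $\hat B$ be the set of nests with all members in $B$. In this proof a nest is weighted by the product of its members. We shall apply Lemma \ref{l2} to $(A,\sq)$ and to $(\hat A,\to)$.

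Grouping the words $x_1\sq\dots\sq x_k$ over $B$ by their totally ordered set $C$ of letters gives
\[
C_B\prod_{x\in B}(1+x)=\sum_C\prod_{x\in C}(-x)\prod_{x\in B\setminus C}(1+x)=\sum_{U\subset B}\epsilon(U)\prod_{x\in U}x .
\]
By Lemma \ref{l3}, the transitivity of $\to$ and induction, $\epsilon(U)$ is the sum of $(-1)^k$ over the sequences $N_1\to\dots\to N_k$ whose sets of members partition $U$. In any sequence $N_1\to\dots\to N_k$ the sets of members are disjoint. Hence
\begin{equation}\label{CC}
C_B\prod_{x\in B}(1+x)=C_{\hat B}\qquad\text{for every }B\subset A.
\end{equation}

Now take $B=\{x\in A:x\prec\theta\}$. It is closed by Lemma \ref{l1}(2), and then $\hat B$ is closed by \eqref{basefacts}. Lemma \ref{l2} and \eqref{CC} give
\[
W_B=\frac{C_B}{C_A}=\frac{C_{\hat B}}{C_{\hat A}}\prod_{x\in A\setminus B}(1+x)=W_{\hat B}\prod_{x\in A\setminus B}(1+x).
\]
The proposition follows on comparing the coefficients of the monomial $\prod_{x\in L}x$.
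\end{proof}

\subsection{From $\R$ to $\Q$}
For each $\rho$, apply Proposition \ref{p4} with $\theta=\theta(\rho)$. By \eqref{Rgf}, $\Pi_n$ is the generating function of the resulting triples $(\rho,Z,(K_1,\dots,K_m))$. With $\tau=\ell(\rho)+\#Z$ and $d_i=d(K_i)$, a triple has weight
\begin{equation}\label{triple}
q^{\binom{\tau+d_1+\dots+d_m}2}\wt(\rho)\prod_{x\in Z}\wt(x)\prod_{i=1}^m\ \prod_{x\text{ member of }K_i}\wt(x).
\end{equation}
We show that these triples correspond to the elements of $\Q$.

The reductions of the elements of $\E_2$ are the weakly decreasing sequences with no repeated secondary part whose last term, if any, is primary of positive size or secondary of size at least $2$. Let $\rho$ and $Z$ be the primary and secondary terms of a weakly decreasing sequence. The condition on the last term holds if and only if $\rho$ is positive and every element of $Z$ is $\succ\theta(\rho)$. So sorting $\rho$ and $Z$ together and undoing the reduction is a bijection from our pairs $(\rho,Z)$ onto $\E_2$. The image $\nu$ has $\ell(\nu)=\tau$ and $\theta(\nu)=\theta(\rho)$.

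Next put
\[
N_i=K_i+(\tau+d_{i+1}+\dots+d_m).
\]
The condition on $K_m$ becomes (Q2). The condition $K_i\not\to K_{i+1}$ says that some member $x$ of $N_i$ has $x\not\sq b(N_{i+1})+d_{i+1}$. By Lemma \ref{l1}(1), this is (Q1). We thus have a bijection from the triples onto $\Q$. Since
\[
\binom{\tau+d_1+\dots+d_m}2=\binom\tau2+\sum_{i=1}^m\left[\binom{d_i}2+d_i(\tau+d_{i+1}+\dots+d_m)\right],
\]
the weight \eqref{triple} equals $\wt(\nu)\prod_i\wt(N_i)$. This proves the identity of Theorem \ref{thB}.

\subsection{Four primary colors}
For $n=4$ there is one nest of each size, and its color product is $abcd$.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{size}&\text{members}&\text{base}&\text{member required by (Q1) in the previous nest}\\\hline
2k&(k-1)_{cd},\ k_{ab}&(k-1)_{bd}&\succeq(k+1)_{cd}\\
2k+1&k_{ad},\ k_{bc}&k_{ac}&\succeq(k+2)_{ad}\\\hline
\end{array}
\]
So the previous nest must have size at least $2k+4$ in the first case, and $2k+5$ in the second. If $\theta(\nu)=1_a$, then (Q2) asks for a member $\succeq(\tau+1)_{bc}$, that is, for size at least $2\tau+3$. Otherwise it asks for size at least $2\tau+4$. These are the conditions of Theorem \ref{aab}. \qed

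\section{Proof of Theorem \ref{thC}}\label{s6}
\subsection{Counting admissible words}
We work in $\mathbb Q((q))[[a_1,\dots,a_n]]$. Let $z_u$ be the weight of the primary part at position $u$, so that $z_{u+n}=qz_u$.

For $u\leq v\leq u+n$, let $G(u,v)$ be the generating function of the admissible words that are empty or whose last letter $[u',v']$ has $u'>u$ or $v'>v$. This series is well defined. Indeed, the size of the last letter is bounded below, and $x\not\sq y$ implies $|x|\geq|y|-1$ by Lemma \ref{l1}(1).

Let $\Gamma(u,v)$ be the sum \eqref{chordsum} on the points $u+1,\dots,u+n$, placed in this order on the circle, with
\begin{equation}\label{yw}
y_{ij}=-t^{1+\chi(i>v)}z_iz_j\qquad(i<j).
\end{equation}
We will use the formal series $E(y)=\sum_k y^k/(t)_k$. It satisfies $E(ty)=(1-y)E(y)$, and the $q$-binomial theorem \cite[Theorem 2.1]{An76} gives
\begin{equation}\label{pent}
\sum_{k,l\geq0}\frac{t^{kl}y^kz^l}{(t)_k(t)_l}=E(z)\sum_{k\geq0}\frac{(z;t)_k}{(t)_k}y^k=\frac{E(y)E(z)}{E(yz)}.
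\end{equation}

\begin{prop}\label{p5}
We have $G(u,v)=\Gamma(u,v)$ whenever $u\leq v\leq u+n$.
\end{prop}
\begin{proof}
Consider the following conditions on a family $H(u,v)$ of series with constant term $1$:
\begin{align}
&(1+z_uz_v)H(u,v)=H(u-1,v)+H(u,v-1)-H(u-1,v-1),\label{r1}\\
&H(u,u)=H(u-1,u),\qquad H(u,u+n)=H(u,u+n-1),\label{r2}\\
&H(u+n,v+n)=H(u,v)\big|_{a_1\mapsto qa_1,\dots,a_n\mapsto qa_n},\label{r3}
\end{align}
where \eqref{r1} is required for $0<v-u<n$. We show that they have at most one solution, and that both $G$ and $\Gamma$ satisfy them.

\emph{Uniqueness.} Suppose two solutions differ. Let $g\geq1$ be the least degree in the $a_i$ at which they differ for some $(u,v)$, and let $D(u,v)$ be the component of degree $g$ of their difference. By \eqref{r1},
\[
D(u,v)-D(u-1,v)=D(u,v-1)-D(u-1,v-1)\qquad(0<v-u<n).
\]
So $D(u,v)-D(u-1,v)$ does not depend on $v$, and it vanishes at $v=u$ by \eqref{r2}. Likewise $D(u,v)-D(u,v-1)$ does not depend on $u$, and it vanishes at $u=v-n$. Hence $D$ does not depend on $(u,v)$. Now \eqref{r3} gives $D=q^gD$, so $D=0$, a contradiction.

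\emph{The series $G$.} In the combination
\[
G(u-1,v)+G(u,v-1)-G(u-1,v-1)-G(u,v),
\]
the words ending with $[u,v]$ are counted once and all others cancel. These words have generating function $z_uz_vG(u,v)$, which proves \eqref{r1}. The equalities \eqref{r2} hold because every letter has $0<v'-u'<n$. Adding $2$ to every letter gives \eqref{r3}.

\emph{The series $\Gamma$.} Condition \eqref{r3} and the second equality in \eqref{r2} are immediate from \eqref{yw}. For the first equality, identify the points $u$ and $u+n$. This preserves the cyclic order, and the weights agree because $tz_{u+n}=z_u$.

It remains to prove \eqref{r1}. With the same identification, the four series $\Gamma(u-\delta,v-\varepsilon)$, for $\delta,\varepsilon\in\{0,1\}$, are sums on one circle. In cyclic order its points are
\[
u,\qquad I=\{u+1,\dots,v-1\},\qquad v,\qquad J=\{v+1,\dots,u+n-1\}.
\]
The weights of the chords within $I$ or within $J$ do not depend on $\delta,\varepsilon$. For $i\in I$ and $j\in J$, the other weights are
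\begin{align*}
y_{ui}&=-t^\delta z_uz_i,& y_{iv}&=-tz_iz_v,& y_{uv}&=-t^{\max(\delta,\varepsilon)}z_uz_v,\\
y_{vj}&=-t^{1+\varepsilon}z_vz_j,& y_{uj}&=-tz_uz_j,& y_{ij}&=-tz_iz_j.
\end{align*}
Apply Lemma \ref{l4} to $I$, with $\xi$ in place of the $z_i$, and then to $J$, with $\eta$ in place of the $z_j$. This expresses $\Gamma(u-\delta,v-\varepsilon)$ as the image of a four-point sum $S_{\delta\varepsilon}$ under a linear substitution $\xi^k\eta^l\mapsto\phi_k\psi_l$ that does not depend on $\delta,\varepsilon$. The substitution converges, since every term of $\phi_k\psi_l$ has degree at least $k+l$ in the $a_i$.

On four points only the two diagonals cross. Put $f=z_uz_v$, $g=z_u\xi$ and $h=tz_v\eta$. With $\gamma=\max(\delta,\varepsilon)$, formula \eqref{pent} gives
\[
S_{\delta\varepsilon}=E(-tz_v\xi)E(-tz_u\eta)E(-t\xi\eta)\cdot E(-t^\delta g)E(-t^\varepsilon h)\frac{E(-t^\gamma f)}{E(t^\gamma gh)}.
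\]
Using $E(ty)=(1-y)E(y)$, we find
\[
\frac{S_{10}+S_{01}-S_{11}}{S_{00}}=\frac{1+f}{1-gh}\bigl[(1+g)+(1+h)-(1+g)(1+h)\bigr]=1+f.
\]
So $S_{10}+S_{01}-S_{11}=(1+z_uz_v)S_{00}$, and the substitution yields \eqref{r1}.
\end{proof}

\subsection{The key identity}
Let $1\leq r\leq n$. By Lemma \ref{l1}(3), the words $w$ allowed in $\R$ when $\theta(\rho)=1_{a_r}$ are counted by $G(0,r)$. Since $1/(t)_k=(-1)^kq^{T_k}/(q)_k$, Proposition \ref{p5} gives
\begin{equation}\label{G0r}
G(0,r)=\sum_{(m_{ij})}q^{\,s-\cro(m)-\sum_{r<i<j}m_{ij}}\prod_{i<j}\frac{q^{T_{m_{ij}}}(a_ia_j)^{m_{ij}}}{(q)_{m_{ij}}},\qquad s=\sum_{i<j}m_{ij}.
\end{equation}
Comparing degrees in the $a_i$ shows that the terms with a given $s$ count the words of length $s$.

Now consider the sequences $\rho$ with $m_i$ parts of color $a_i$, and let $p=\sum_i m_i$. The equality $\theta(\rho)=1_{a_r}$ means that $1_{a_i}$ does not occur for $i<r$, and that $1_{a_r}$ does occur if $r<n$. These sequences therefore have generating function
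\begin{equation}\label{rhogf}
q^{\,p+\sum_{i<r}m_i}\bigl(1-\chi(r<n)q^{m_r}\bigr)\prod_i\frac{a_i^{m_i}}{(q)_{m_i}}.
\end{equation}

To count $\R$, multiply each term of \eqref{G0r} by \eqref{rhogf} and by $q^{\binom\tau2}$, where $\tau=p+s$, and sum over $r$ and the $m_i$. As $\binom\tau2+p+s=T_\tau$, the coefficient of $\prod_i a_i^{k_i}$ is the left side of \eqref{key}. By \eqref{Rgf} it equals the same coefficient of $\Pi_n$, which is the right side. The bijection of Proposition \ref{p2} preserves the number of parts of each primary color, and this gives the last assertion of Theorem \ref{thC}. \qed

\subsection{Four primary colors}
We finish by recovering the identity of \cite{AAB03}. Euler's expansion $1/E(y)=\sum_Q q^Qy^Q/(q)_Q$ turns \eqref{pent} into
\[
\frac{q^{T_k+T_l-kl}}{(q)_k(q)_l}=\sum_{Q=0}^{\min(k,l)}\frac{q^{T_{k-Q}+T_{l-Q}+Q}}{(q)_{k-Q}(q)_{l-Q}(q)_Q}.
\]
For $n=4$ we have $\cro(m)=m_{13}m_{24}$, and we apply this formula with $k=m_{13}$ and $l=m_{24}$. Put $m'_{13}=m_{13}-Q$, $m'_{24}=m_{24}-Q$, $m'_{ij}=m_{ij}$ otherwise, and $\tau'=\tau-2Q$. Then $T_\tau=T_{\tau'}+2Q\tau'+4T_{Q-1}+3Q$. After we take the factor $q^{-m_{23}-m_{24}-m_{34}}$ out of $\Theta(m)$, identity \eqref{key} becomes
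\begin{multline}\label{aabkey}
\sum\frac{q^{T_{\tau'}+\sum_{i<j}T_{m'_{ij}}-m'_{23}-m'_{24}-m'_{34}+4T_{Q-1}+3Q+2Q\tau'}}{(q)_Q\prod_i(q)_{m_i}\prod_{i<j}(q)_{m'_{ij}}}\\
\times\Bigl\{1-q^{m_1}+q^{m_1+m'_{23}+m'_{24}+Q}\bigl(1-q^{m_2}+q^{m_2+m'_{34}}\bigr)\Bigr\}=\prod_{i=1}^4\frac{q^{T_{k_i}}}{(q)_{k_i}},
\end{multline}
summed under the constraints $m_i+\sum_{j\neq i}m'_{ij}+Q=k_i$. This is \cite[(1.7)]{AAB03}.

\end{document}
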